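\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\J}{\mathbb J}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cc}{\mathfrak c}
\newcommand{\rs}{\mathfrak r_\sigma}

\begin{document}
\title[Miller's biconnected set in ZFC]{Removing the continuum hypothesis
from Miller's biconnected set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A connected space with more than one point is \emph{biconnected} if it
cannot be divided into two connected sets, each with more than one point.
In 1937 E.~W.~Miller used the continuum hypothesis to construct a
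biconnected subset of the plane that has no dispersion point. We construct
such a set in ZFC. We also show that the extreme form of this phenomenon
does require extra axioms: if $\mathfrak u<\mathfrak s$, then every infinite
connected space has a nondegenerate connected subset with infinite
complement. In view of Gruenhage's examples, the existence of an infinite
space whose nondegenerate connected subsets are exactly the cofinite sets
is therefore independent of ZFC.
\end{abstract}
\maketitle

A set is \emph{nondegenerate} if it has more than one point. A
nondegenerate connected space is \emph{biconnected} if it is not the union
of two disjoint nondegenerate connected subsets. The notion is due to
Knaster and Kuratowski \cite{KK}. Their example is biconnected because it
has a \emph{dispersion point}, that is, a point belonging to every
nondegenerate connected subset, and Kuratowski asked whether every
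biconnected set has such a point. In 1937 E.~W.~Miller \cite{Mi} found a
counterexample in the plane, but he needed the continuum hypothesis (CH).
Further planar examples were obtained from CH by M.~E.~Rudin
\cite{Ru1,Ru2}. Martin's axiom can replace CH in Miller's argument. As far
as we know, however, it has remained open whether ZFC alone yields a
planar, or even a metrizable, example. Theorem \ref{main} provides one.

In Rudin's set from \cite{Ru1} every nondegenerate connected subset has
countable complement. By a result going back to Erd\H os and A.~H.~Stone
(see \cite{Er}), ``countable'' cannot be improved to ``finite'' in a metric
space. Write $CF(X)$ for the following assertion: $X$ is an infinite
connected space, and all its nondegenerate connected subsets are cofinite.
Gruenhage \cite{Gr} constructed a perfectly normal space with $CF(X)$ from
CH, and both a completely regular and a countable Hausdorff one from
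Martin's axiom. This left open whether an example exists in ZFC. Theorem
\ref{cf} shows that consistently there is none, even if no separation axiom
is required.

Our argument has a parallel in the work of Gerlits, Juh\'asz, Soukup and
Szentmikl\'ossy \cite{GJSS} on maps that preserve compactness and
connectedness. Their continuity proofs turn on an alternative. Near a given
point the map is either constant or takes many values, and in the second
case a recursion can keep selecting points whose values have not been used
before. In \cite[Theorem 1.13]{GJSS} this recursion may have length
continuum. We arrange a similar alternative for the closed sets used in
Miller's construction: a set that separates the ambient continuum either
contains a whole piece of one of them, or cannot be exhausted by fewer than
continuum many. Another device of \cite{GJSS}, thinning a sequence until it
converges in every coordinate of a product, resembles a step in the result on
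$CF(X)$. No theorem of \cite{GJSS} is needed in the proofs.

In \S 1 we describe the Knaster continuum and reduce Miller's construction
to two requirements. In \S 2 we turn sequences of points into closed sets
that intersect one another as straight lines do. \S 3 contains the
alternative just mentioned and the construction of the biconnected set.
The property $CF(X)$ is the subject of \S 4, which can be read directly
after Lemma \ref{cut}.

We write $\cc=2^\omega$. For general topology we follow \cite{En}, for
descriptive set theory \cite{Ke}, and for cardinal invariants \cite{Bl}.

\section{Around Miller's construction}

The plan of this section is Miller's: work in an indecomposable continuum,
fix a countable dense set, and make each of its somewhere dense subsets
separate the space being built. We begin with a classical observation.

\begin{lemma}[\cite{KK}]\label{cut}
If $Y$ is connected, $y\in Y$, and $Y\setminus\{y\}$ is the union of two
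separated sets $A$ and $A'$, then $A\cup\{y\}$ is connected.
\end{lemma}

\begin{proof}
Let $A\cup\{y\}=P\cup Q$, where $P,Q$ are separated and $y\in P$. Then $Q$
is separated from $P\cup A'=Y\setminus Q$, so $Q=\emptyset$.
\end{proof}

Put $\varphi(u)=2u^2-1$ and
$$K=\{y\in[-1,1]^\omega: y_n=\varphi(y_{n+1})\text{ for all }n\}.$$
This is Knaster's bucket handle. As an inverse limit of arcs it is a
chainable continuum, and hence it embeds in the plane \cite{Bi}.

Let $\J$ be the group of $2$-adic integers. A \emph{cylinder of level $n$}
is a coset of $2^n\J$. If two cylinders meet, then the one of smaller or
equal level contains the other. Define a continuous map
$p:\J\times\R\to K$ by
$$p(z,t)_n=\cos\frac{2\pi(a_n+t)}{2^n},$$
where $a_n$ is any integer congruent to $z$ modulo $2^n$. Note that
\begin{equation}\label{sym}
p(z,t+1)=p(z+1,t)\quad\text{and}\quad p(z,-t)=p(-z,t).
\end{equation}
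Finally, let $B=\{y\in K:|y_0|<1\}$. The next facts are well known; we
include the short proofs.

\begin{lemma}\label{K}
\begin{enumerate}[a)]
\item $p$ maps $\J\times(0,\frac12)$ homeomorphically onto $B$. The set $B$
is dense and open in $K$, and $K\setminus B$ is totally disconnected.
\item For every $z\in\J$ the set $p(\{z\}\times\R)$ is connected and dense
in $K$. Its trace on $B$ is $p((\pm z+\Z)\times(0,\frac12))$.
\item Every nondegenerate proper subcontinuum of $K$ is an arc.
\end{enumerate}
\end{lemma}

\begin{proof}
a) Given $y\in K$, take the unique $t\in[0,\frac12]$ with
$\cos 2\pi t=y_0$. Suppose that a residue modulo $2^n$ producing $y_n$ has
been found. Its two lifts modulo $2^{n+1}$ produce opposite values of the
next coordinate, namely the solutions of $\varphi(u)=y_n$. So one of them
produces $y_{n+1}$. It is unique unless $y_{n+1}=0$, and in that case
$|y_0|=1$. Thus $p$ maps the compact space $\J\times[0,\frac12]$ onto $K$,
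and it is one-to-one on $\J\times(0,\frac12)$, the preimage of $B$ in this
space. This gives the homeomorphism and the density of $B$. On
$K\setminus B$ each coordinate takes only finitely many values.

b) By (\ref{sym}), $p(\{z\}\times\R)=p((\pm z+\Z)\times[0,\frac12])$, and
$z+\Z$ is dense in $\J$.

c) Let $M$ be a proper subcontinuum and $M_n$ its projection to the $n$-th
coordinate. Then $M$ is the inverse limit of the intervals
$M_n=\varphi(M_{n+1})$, so $M_n\ne[-1,1]$ for all large $n$. If
$0\in M_k\cap M_l$, where $k\ge1$ and $l\ge k+2$, then $0,1\in M_k$ and
hence $M_{k-1}=[-1,1]$. Consequently $0\notin M_n$ for all large $n$. For
these $n$ the map $\varphi$ is one-to-one on $M_n$, so $M$ is homeomorphic
to one of the intervals $M_n$.
\end{proof}

From now on we identify $B$ with $\J\times(0,\frac12)$ and write
$\pi:B\to\J$ for the projection. The second coordinate of a point of $B$ is
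its \emph{height}. We fix a countable dense set $\Delta\subset B$ on which
$\pi$ is one-to-one and all of whose points have dyadic rational heights.

\begin{definition}
A \emph{box} is a set $U\times I$, where $U$ is a cylinder and
$I\subset(0,\frac12)$ is a non-empty open interval with rational endpoints.
A \emph{transversal over $U$} is the graph of a continuous function from
$U$ into $(0,\frac12)$. A compact set $L\subset B$ is \emph{thick} if
$\pi(L)$ has non-empty interior.
\end{definition}

Following Swingle \cite{Sw}, a nondegenerate connected space is
\emph{widely connected} if all its nondegenerate connected subsets are
dense.

\begin{theorem}\label{scheme}
Let $(K\setminus B)\cup\Delta\subset X\subset K$, and assume that
\begin{enumerate}[(i)]
\item $X$ meets every thick set;
\item whenever $A\subset\Delta$ is dense in a box $U\times I$, there is a
transversal $G\subset U\times I$ over $U$ with $G\cap X\subset A$.
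\end{enumerate}
Then $X$ is widely connected, and $\Delta\setminus C$ is nowhere dense for
every nondegenerate connected $C\subset X$. Moreover, $X$ is biconnected
and has no dispersion point.
\end{theorem}

\begin{proof}
Suppose that $X=P\cup Q$ with $P,Q$ non-empty and separated. Taking
closures in $K$, we have $\overline P\cup\overline Q=K$, and the compact
set $L=\overline P\cap\overline Q$ misses $X$. So $L\subset B$, and
$\pi(L)$ is nowhere dense by (i). The Baire category theorem gives a
$z\in\J$ such that $\pm z+\Z$ misses $\pi(L)$. By Lemma \ref{K} b), the
connected set $p(\{z\}\times\R)$ misses $L$. Hence it lies in one of the
two closures, say in $\overline P$. Since it is dense, we get
$Q\subset\overline P$, a contradiction. Thus $X$ is connected.

Now let $A\subset\Delta$ be dense in a box $U\times I$. Applying (ii) to
two disjoint subintervals of $I$, we obtain continuous functions
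$g_1,g_2:U\to I$ with $g_1<g_2$ whose graphs satisfy
\begin{equation}\label{two}
(G_1\cup G_2)\cap X\subset A.
\end{equation}

First take $A=\Delta$. For $z\in U$ the segment $\{z\}\times I$ contains
two points of $G_1\cup G_2$, and at most one of them is in $\Delta$. So $X$
contains no such segment. By Lemma \ref{K} a), every arc in $K$ has a
subarc in $B$, and this subarc lies in a fibre of $\pi$. Hence $X$ contains
no arc. It follows from Lemma \ref{K} c) that every nondegenerate connected
$C\subset X$ is dense in $K$.

Next suppose that for such a $C$ the set $A=\Delta\setminus C$ is dense in
some box $U\times I$, and choose $g_1,g_2$ for this $A$. The set
$$O=\{(z,t):z\in U,\ g_1(z)<t<g_2(z)\}$$
is non-empty and open, and its closure is the compact set
$O\cup G_1\cup G_2\ne K$. The dense set $C$ meets both $O$ and
$K\setminus\overline O$, yet by (\ref{two}) it misses the boundary of $O$.
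This is impossible, so $\Delta\setminus C$ is nowhere dense.

In particular, any two nondegenerate connected subsets of $X$ have a common
point in $\Delta$, so $X$ is biconnected. Finally, let $x\in X$. If
$X\setminus\{x\}$ were disconnected, Lemma \ref{cut} would give a
nondegenerate connected set that is not dense in $X$. Therefore
$X\setminus\{x\}$ is connected, and $x$ is not a dispersion point.
\end{proof}

\begin{remark}
It is natural to meet (i) and (ii) by a recursion of length $\cc$, choosing
alternately a transversal and a point. The danger is that a thick set
disjoint from $\Delta$ is already covered by the transversals chosen
before its turn comes. Under CH there are only countably many of these, and
a category argument applies. In general a Cantor set may be the union of
fewer than $\cc$ nowhere dense sets, so we shall have to choose the
transversals from a very special family.
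\end{remark}

\section{From sequences to transversals}

We are going to associate transversals with certain sequences in $\Delta$.
There will be enough of them for requirement (ii), and yet two points
outside $\Delta$ will lie on at most one of them. The reason is that the
sequence can be read off from the binary digits of the two heights.

For $0<t<1$ let $S(t)$ be the set of places at which the binary expansion
of $t$ has the digit $1$, so that $t=\sum_{n\in S(t)}2^{-n}$. For dyadic
$t$ we use the finite expansion. List all cylinders in a sequence in which
the levels never decrease. There are countably many finite sequences
$s=\langle U,d_0,\dots,d_{k-1}\rangle$, where $U$ is a cylinder, $k\ge1$
and $d_j\in\Delta$. Assign to them pairwise disjoint infinite sets $N(s)$
of positive integers.

\begin{definition}\label{adm}
Let $\sigma=\langle U,d_0,d_1,\dots\rangle$ be a finite or infinite
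sequence, where $U$ is a cylinder and $d_k=(z_k,t_k)\in\Delta$. Write
$\sigma|k=\langle U,d_0,\dots,d_{k-1}\rangle$. Let $U_k$ be the first
cylinder on our list that is contained in $U$ and contains none of
$z_0,\dots,z_{k-1}$; in particular $U_0=U$. Define dyadic rationals $c_k$
recursively by
$$c_k=t_k-\sum\{c_j:j<k,\ z_k\in U_j\}.$$
We call $\sigma$ \emph{admissible} if for every $k$ for which $d_k$ is
defined,
\begin{enumerate}[(1)]
\item $z_k\in U_k$ and $c_k>0$;
\item if $k\ge1$, then $\min F_k>1+\max F_{k-1}$ and
$\min F_k\in N(\sigma|k)$.
\end{enumerate}
Here $F_k=S(c_k)$. These finite sets are the \emph{blocks} of $\sigma$.
\end{definition}

Since $z_k\in U_k$, the cylinder $U_{k+1}$ comes strictly later on the list
than $U_k$. Hence for $j<k$ the cylinder $U_j$ either contains $U_k$ or
misses it. If $\sigma$ is infinite, then the levels of the $U_k$ tend to
infinity. In that case every cylinder contained in $U$ contains some $z_k$,
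because only finitely many cylinders precede it on the list.

Let $\mathcal A$ be the set of infinite admissible sequences. For
$\sigma\in\mathcal A$ put
$$g_\sigma(z)=\sum\{c_k:z\in U_k\}\qquad(z\in U),$$
and let $G_\sigma$ be the graph of $g_\sigma$. As $c_0=t_0<\frac12$, we
have $\min F_0\ge2$. Thus (2) gives
\begin{equation}\label{tail}
\sum_{j\ge k}c_j<2^{1-\min F_k}\le2^{-2k-1}\qquad(k\ge0).
\end{equation}

\begin{lemma}\label{basic}
Let $\sigma\in\mathcal A$.
\begin{enumerate}[a)]
\item $G_\sigma$ is a transversal over $U$.
\item $G_\sigma\cap\Delta=\{d_k:k<\omega\}$, and this set is dense in
$G_\sigma$.
\item If $(z,t)\in G_\sigma\setminus\Delta$, then $z\in U_k$ for infinitely
many $k$, and $S(t)=\bigcup\{F_k:z\in U_k\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (\ref{tail}), $g_\sigma$ is a uniform limit of continuous functions and
$0<g_\sigma<\frac12$. This proves a). No $U_j$ with $j>k$ contains $z_k$,
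so $g_\sigma(z_k)=t_k$. The points $z_k$ are dense in $U$, hence the points
$d_k$ are dense in $G_\sigma$.

Let $z\in U$ be different from every $z_k$, and suppose that
$H=\{k:z\in U_k\}$ is finite. Choose a cylinder $V$ with $z\in V\subset U$
that contains no $z_k$ with $k\in H$. Let $k$ be the least index with
$z_k\in V$. Then $V$ was a candidate for $U_k$, so the level of $U_k$ is at
most that of $V$. Both cylinders contain $z_k$, hence $V\subset U_k$ and
$k\in H$, a contradiction.

So $H$ is infinite. The set $\bigcup_{k\in H}F_k$ is infinite, and by (2)
so is its complement. It is therefore the set of places of the digit $1$ in
the unique binary expansion of $g_\sigma(z)$. In particular $g_\sigma(z)$
is not dyadic, and $(z,g_\sigma(z))\notin\Delta$. This completes the proof
of b) and c).
\end{proof}

A single height does not show where its blocks begin. Two heights do, and
this is the point of the construction.

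\begin{lemma}\label{lines}
If $\sigma,\tau\in\mathcal A$ are distinct, then $G_\sigma\cap G_\tau$ has
at most one point outside $\Delta$.
\end{lemma}

\begin{proof}
Let $(z,t)$ and $(z',t')$ be distinct points of
$G_\sigma\setminus\Delta$; then $z\ne z'$. Put $S=S(t)$ and $S'=S(t')$.
Only finitely many $U_k$ contain both $z$ and $z'$. Hence, by Lemma
\ref{basic} c), the sets $S$ and $S'$ are infinite and have finite
intersection. Call $m\in S'$ a \emph{switch} if $m$ has an immediate
predecessor in $S\cup S'$ and this predecessor belongs to $S$. There are
infinitely many switches, and they depend only on $t$ and $t'$.

Let $m$ be a switch, and take the block $F_k$ of $\sigma$ containing $m$.
Then $z'\in U_k$. If $m$ is large enough, then $k\ge 1$ and $z\notin U_k$,
so $F_k\subset S'\setminus S$. The set $S\cup S'$ meets the interval
$[\min F_k,\max F_k]$ exactly in $F_k$. If $m$ were not the least element
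of $F_k$, its predecessor would be in $F_k$ and so outside $S$. Therefore
$m=\min F_k\in N(\sigma|k)$.

We have shown that every large switch $m$ belongs to $N(\sigma|k(m))$,
where $k(m)\to\infty$. If both points also lie on $G_\tau$, then in the
same way every large switch belongs to $N(\tau|l(m))$ for some $l(m)$. The
sets $N(s)$ are pairwise disjoint, so $\sigma|k(m)=\tau|l(m)$ for all large
switches $m$. Hence $\sigma=\tau$.
\end{proof}

In spite of this rigidity, the family is large enough for our purpose.

\begin{lemma}\label{avoid}
Let $A\subset\Delta$ be dense in the box $U\times I$, and let
$Y\subset B\setminus\Delta$ have cardinality less than $\cc$. Then there is
a $\sigma\in\mathcal A$ with first term $U$ such that
$$G_\sigma\subset U\times I,\qquad G_\sigma\cap\Delta\subset A,\qquad
G_\sigma\cap Y=\emptyset.$$
\end{lemma}

\begin{proof}
Pick $d_0=(z_0,t_0)\in A\cap(U\times I)$ and an integer $m_0$ with
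$t_0+2^{1-m_0}\in I$. Call a finite admissible sequence
$s=\langle U,d_0,\dots,d_{k-1}\rangle$ \emph{suitable} if it starts with
this $d_0$, all its points are in $A$, and $\min F_j>m_0$ for $1\le j<k$.
The sequence $\langle U,d_0\rangle$ is suitable.

We claim that every suitable $s$ has a suitable extension by one point for
which $\min F_k$ is as large as we wish. The cylinder $U_k$ is determined
by $s$, and so is
$$b=\sum\{c_j:j<k,\ U_k\subset U_j\}.$$
Take any $n\in N(s)$ greater than both $m_0$ and $1+\max F_{k-1}$. Then
$t_0\le b$ and $b+2^{1-n}\le t_0+2^{1-m_0}$. So
$$U_k\times(b+2^{-n},\,b+2^{1-n})$$
is a non-empty open subset of $U\times I$, and it contains a point
$d_k=(z_k,t_k)$ of $A$. For this point $c_k=t_k-b$ lies between $2^{-n}$
and $2^{1-n}$, whence $\min F_k=n$. This proves the claim.

Now choose suitable sequences $s_v$ for $v\in2^{<\omega}$, dealing with the
nodes one at a time in order of length. Let
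$s_\emptyset=\langle U,d_0\rangle$. Let $s_{v^\frown i}$ extend $s_v$ by
one point, in such a way that the new block lies beyond all blocks used so
far at any node. For $f\in2^\omega$ the union $\sigma_f$ of the sequences
$s_{f|n}$ belongs to $\mathcal A$. By (\ref{tail}) we have
$t_0\le g_{\sigma_f}\le t_0+2^{1-m_0}$, so
$G_{\sigma_f}\subset U\times I$. By Lemma \ref{basic} b),
$G_{\sigma_f}\cap\Delta\subset A$.

If $f\ne f'$, then the union of the blocks of $\sigma_f$ has finite
intersection with the union of the blocks of $\sigma_{f'}$. By Lemma
\ref{basic} c), no point outside $\Delta$ lies on both $G_{\sigma_f}$ and
$G_{\sigma_{f'}}$. As $|Y|<\cc$, one of these $\cc$ transversals misses
$Y$.
\end{proof}

\section{A dichotomy and the biconnected set}

We can now prove the alternative announced in the introduction. It has a
counterpart for straight lines, due to van Engelen, Kunen and A.~W.~Miller
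\cite{EKM}: an analytic subset of the plane is either covered by countably
many lines or contains a perfect set with no three collinear points.

Three classical facts are needed. Analytic sets have the Baire property
\cite[21.6]{Ke}. A subset of a product of two Polish spaces that has the
Baire property and only meager vertical sections is meager
(Kuratowski--Ulam, \cite[8.41]{Ke}). Finally, if $V$ is a non-empty Polish
space without isolated points and $T\subset V^3$ is meager, then there is a
Cantor set $Q\subset V$ such that no triple of distinct points of $Q$
belongs to $T$ (Mycielski \cite{My}; see \cite[19.1]{Ke}).

\begin{lemma}\label{dich}
For every thick set $L$ at least one of the following holds:
\begin{enumerate}[a)]
\item $L$ contains a non-empty relatively open subset of some $G_\sigma$;
\item there is a set $P\subset L$ of cardinality $\cc$ that meets every
$G_\sigma$ in at most two points.
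\end{enumerate}
\end{lemma}

\begin{proof}
Assume that a) fails. Then for every $\sigma\in\mathcal A$ the compact set
$\pi(L\cap G_\sigma)$ is nowhere dense in $\J$. Indeed, if it contained a
cylinder, the whole part of $G_\sigma$ over that cylinder would lie in $L$.

Choose a cylinder $U\subset\pi(L)$ and put $V=U\setminus\pi(\Delta)$. This
is a dense $G_\delta$ subset of $U$, hence a Polish space without isolated
points. For $z\in V$ let $\hat z$ be the lowest point of $L$ over $z$. The
height of $\hat z$ is a lower semicontinuous function of $z$, so the map
$z\mapsto\hat z$ is Borel. Note that $\hat z\notin\Delta$.

Give $\Delta$ and the set of cylinders the discrete topology. Admissibility
is a condition on initial segments, so $\mathcal A$ is a closed subset of a
countable product of countable discrete spaces, and thus Polish. The
partial sum of $g_\sigma$ over the indices $j<k$ depends only on
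$\sigma|k$, and the bound in (\ref{tail}) does not depend on $\sigma$.
Hence $g_\sigma(z)$ is jointly continuous in $\sigma$ and $z$ on its
domain, which is clopen in $\mathcal A\times\J$. It follows that
$\{(\sigma,y):y\in G_\sigma\}$ is closed in $\mathcal A\times B$. Therefore
the set
$$T=\{(u,v,w)\in V^3:u\ne v\text{ and }\hat u,\hat v,\hat w\in G_\sigma
\text{ for some }\sigma\in\mathcal A\}$$
is analytic.

Fix distinct $u,v\in V$. By Lemma \ref{lines}, at most one $G_\sigma$
contains both $\hat u$ and $\hat v$. So the section of $T$ at $(u,v)$ is
either empty or contained in a single set $\pi(L\cap G_\sigma)$. In both
cases it is nowhere dense in $V$. By the Kuratowski--Ulam theorem, $T$ is
meager. If $Q\subset V$ is the Cantor set given by Mycielski's theorem,
then $P=\{\hat z:z\in Q\}$ satisfies b).
\end{proof}

With this lemma the recursion no longer depends on the size of the
continuum.

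\begin{theorem}\label{main}
There is, in ZFC, a biconnected subset $X$ of the plane without a
dispersion point. Moreover, $X$ is widely connected, and the intersection
of any finitely many nondegenerate connected subsets of $X$ is dense in
$X$.
\end{theorem}

\begin{proof}
List, with repetitions if necessary, all thick sets disjoint from $\Delta$
as $\langle L_\alpha:\alpha<\cc\rangle$. Similarly, let
$\langle(A_\alpha,W_\alpha):\alpha<\cc\rangle$ list all pairs in which
$W_\alpha$ is a box and $A_\alpha\subset\Delta$ is dense in $W_\alpha$. We
choose $\sigma_\alpha\in\mathcal A$ and $y_\alpha\in L_\alpha$ by recursion
on $\alpha<\cc$.

At stage $\alpha$, apply Lemma \ref{avoid} to $A_\alpha$, $W_\alpha$ and
$Y=\{y_\beta:\beta<\alpha\}$. We get a transversal
$G_{\sigma_\alpha}\subset W_\alpha$ over the base of $W_\alpha$ that misses
$Y$ and meets $\Delta$ only in points of $A_\alpha$. Next consider
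$L_\alpha$. It misses $\Delta$, so by Lemma \ref{basic} b) it does not
satisfy alternative a) of Lemma \ref{dich}. Let $P\subset L_\alpha$ be as
in alternative b). The transversals $G_{\sigma_\beta}$ with
$\beta\le\alpha$ cover fewer than $\cc$ points of $P$, so we may pick
$$y_\alpha\in P\setminus\bigcup_{\beta\le\alpha}G_{\sigma_\beta}.$$

When the recursion is finished, put
$$X=(K\setminus B)\cup\Delta\cup\{y_\alpha:\alpha<\cc\}.$$
Every thick set either meets $\Delta$ or contains some $y_\alpha$. No
$y_\beta$ lies on any $G_{\sigma_\alpha}$, so
$G_{\sigma_\alpha}\cap X\subset A_\alpha$ for every $\alpha$. Thus $X$
satisfies both assumptions of Theorem \ref{scheme}. By that theorem, the
intersection of finitely many nondegenerate connected subsets of $X$
contains all of $\Delta$ except for a nowhere dense set, and so it is
dense. The other assertions are immediate from Theorem \ref{scheme},
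because $K$ embeds in the plane.
\end{proof}

Lipham \cite{Li} found a completely metrizable widely connected subset of
the bucket handle. Our recursion gives no such descriptive information, and
we leave the following question unanswered.

\begin{problem}
Is there a Borel subset of the plane that is biconnected and has no
dispersion point?
\end{problem}

\section{The property $CF(X)$}

The nondegenerate connected subsets of the space just constructed generate
a free filter. The property $CF(X)$ asks that this filter be as small as
possible. We shall see that this has a consequence for cardinal invariants
which is not provable in ZFC.

A set $A$ \emph{splits} an infinite set $R$ if both $R\cap A$ and
$R\setminus A$ are infinite. The cardinal $\mathfrak s$ is the least size
of a family of subsets of $\omega$ such that every infinite
$R\subset\omega$ is split by some member. A family $\mathcal R$ of infinite
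subsets of a countable set $D$ is \emph{$\sigma$-reaping} if for any
countably many subsets of $D$ there is an $R\in\mathcal R$ split by none of
them. The least size of such a family is $\rs$. As usual, $\mathfrak u$ is
the least size of a base of a free ultrafilter on $\omega$.

No separation axioms are assumed in this section.

\begin{lemma}\label{prep}
Assume $CF(X)$.
\begin{enumerate}[a)]
\item $X$ is $T_1$, and its non-empty open subsets are infinite.
\item Every cofinite subset of $X$ is connected.
\item There is a countably infinite set $D\subset X$ with empty interior.
For every infinite $R\subset D$ there are disjoint non-empty open sets
$O_R,O'_R$ such that $X\setminus(O_R\cup O'_R)\subset R$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) Two-point subsets are disconnected, so $X$ is $T_1$. A finite open set
is then clopen, hence empty.

b) Let $Y$ be connected and cofinite, and let $y\in Y$. Suppose that
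$Y\setminus\{y\}$ is the union of two non-empty separated sets $A,A'$. By
Lemma \ref{cut}, the sets $A\cup\{y\}$ and $A'\cup\{y\}$ are connected, so
both are cofinite. This is absurd, as they have just one common point. Thus
$Y\setminus\{y\}$ is connected, and b) follows by induction.

c) Take an uncountable almost disjoint family of infinite subsets of some
countable subset of $X$. By a), their interiors are pairwise disjoint. So
some member $D$ of the family has empty interior. If $R\subset D$ is
infinite, then $X\setminus R$ is dense and infinite, but not cofinite.
Hence it is the union of two non-empty separated sets $A,A'$, and
$\overline A\cup\overline{A'}=X$. Put $O_R=X\setminus\overline{A'}$ and
$O'_R=X\setminus\overline A$.
\end{proof}

The sets $O_R$ determine a map of $X\setminus D$ into a Cantor cube. The
next lemma says that no one-to-one sequence can be made to converge in all
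the coordinates indexed by a $\sigma$-reaping family.

\begin{lemma}\label{split}
Assume $CF(X)$, let $D$, $O_R$ and $O'_R$ be as in Lemma \ref{prep}, and
let $\mathcal R$ be a $\sigma$-reaping family on $D$. Then every infinite
set $E\subset X\setminus D$ is split by $O_R$ for some $R\in\mathcal R$.
\end{lemma}

\begin{proof}
Suppose that $E$ is a counterexample. Interchanging $O_R$ and $O'_R$ where
necessary, we may assume that $E\cap O_R$ is finite for every
$R\in\mathcal R$.

Every nondegenerate set $C\subset X\setminus E$ is disconnected. For each
such $C$ fix a partition into two non-empty relatively clopen sets $C^0$
and $C^1$, the \emph{halves} of $C$. For $x\in X\setminus E$ define a
decreasing transfinite sequence as follows. Let $C_0(x)=X\setminus E$. Let
$C_{\alpha+1}(x)$ be the half of $C_\alpha(x)$ containing $x$, and take
intersections at limit stages. We stop on reaching $\{x\}$, which must
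eventually happen. The nondegenerate sets occurring in these sequences will
be called \emph{nodes}.

By induction on $\alpha$, if $a\in C_\alpha(x)$ then
$C_\alpha(a)=C_\alpha(x)$. So if two different nodes have a common point,
then one of them is contained in a half of the other. Consequently, for any
two points of $D$ there is at most one node that has them in different
halves. Thus there are only countably many nodes both of whose halves meet
$D$. Choose $R\in\mathcal R$ that is not split by $C^0\cap D$ for any of
these nodes $C$. Then
\begin{equation}\label{half}
\text{every node has a half that meets $R$ in a finite set.}
\end{equation}

The set $O=O_R\setminus E$ is open and infinite. Put
$H=\overline O\setminus E$. Since $\overline O\subset O_R\cup R$, we have
$$O\subset H\subset O\cup R\quad\text{and}\quad
\overline O\subset H\cup(E\cap O_R).$$

We claim that if a node $C$ contains $H$, then so does one of its halves.
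By (\ref{half}), choose $i$ such that $C^i\cap R$ is finite, and let
$W=O\cap C^i$. The set $W$ is open in $X$, because $O\subset C$ and $C^i$
is open in $C$. As $C^i$ is also closed in $C$, we have
$\overline W\cap H\subset C^i$. Therefore
$$F=\overline W\setminus W\subset(C^i\cap R)\cup(E\cap O_R),$$
and $F$ is finite. Now $W$ is clopen in $X\setminus F$, which is connected
by Lemma \ref{prep} b). Moreover, $W$ misses the infinite set $O'_R$. Hence
$W=\emptyset$. The set $C^i\cap H$ is open in $H$ and misses its dense
subset $O$, so it is empty as well. Thus $H\subset C^{1-i}$, as claimed.

Fix $x\in O$. We have $H\subset C_0(x)$, and the claim shows by transfinite
induction that $H\subset C_\alpha(x)$ at every stage. So the sequence never
reaches $\{x\}$, a contradiction.
\end{proof}

\begin{theorem}\label{cf}
If $CF(X)$ holds, then $\mathfrak s\le\rs$ and $|X|\le2^{\rs}$. In
particular, if $\mathfrak u<\mathfrak s$, then every infinite connected
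space has a nondegenerate connected subset with infinite complement.
\end{theorem}

\begin{proof}
Apply Lemma \ref{split} with $|\mathcal R|=\rs$. The set $X\setminus D$ is
infinite, being dense in an infinite $T_1$ space. On any countably infinite
subset of it the traces of the sets $O_R$, $R\in\mathcal R$, form a
splitting family. So $\mathfrak s\le\rs$. The lemma also shows that the map
$x\mapsto\{R\in\mathcal R:x\in O_R\}$ is finite-to-one on $X\setminus D$,
whence $|X|\le2^{\rs}$.

Now assume $\mathfrak u<\mathfrak s$. Since $\mathfrak s\le\mathfrak d$
(see \cite{Bl}), there is a free ultrafilter with a base of size
$\mathfrak u<\mathfrak d$. By a theorem of Ketonen \cite{Kt}, every free
ultrafilter generated by fewer than $\mathfrak d$ sets is a $P$-point. A
base of a $P$-point is $\sigma$-reaping: given countably many sets, replace
each by its complement if it is not in the ultrafilter, and take a member
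of the base that is almost contained in all the resulting sets. Hence
$\rs\le\mathfrak u<\mathfrak s$, and no space satisfies $CF(X)$.
\end{proof}

Blass and Shelah \cite{BS} proved that $\mathfrak u<\mathfrak s$ is
consistent with ZFC. Together with Lemma \ref{prep} b) and the examples of
\cite{Gr} quoted in the introduction, this settles the existence question.

\begin{corollary}\label{ind}
It is independent of ZFC whether there is an infinite space whose
nondegenerate connected subsets are exactly its cofinite subsets. The same
is true if the space is required to be countable and Hausdorff, or
completely regular, or perfectly normal. \qed
\end{corollary}

The countable case can be restated in terms of the maps studied in
\cite{GJSS}.

\begin{corollary}
It is independent of ZFC whether there is a countably infinite connected
Hausdorff space all of whose permutations preserve connectedness.
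\end{corollary}

\begin{proof}
By Corollary \ref{ind} it suffices to show that, for a countably infinite
connected Hausdorff space $X$, this property is equivalent to $CF(X)$. It
follows from $CF(X)$ by Lemma \ref{prep} b). If $CF(X)$ fails, then $X$ has
a nondegenerate connected subset $C$ with infinite complement, and $C$ is
infinite. As an infinite Hausdorff space, $X$ also has an infinite discrete
subspace with infinite complement. Some permutation of $X$ maps $C$ onto
this subspace.
\end{proof}

Two questions between our positive and negative results are not decided
here. The first is whether the inequality $\mathfrak s\le\rs$ is also
sufficient for the existence of a space with $CF(X)$. The second concerns
the conjecture of Erd\H os \cite{Er} that Rudin \cite{Ru1} refuted under
CH.

\begin{problem}
Is it consistent that every nondegenerate connected set $X$ in the plane
has a nondegenerate connected subset $C$ with $|X\setminus C|=\cc$?
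\end{problem}

\end{document}
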